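\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Htwo}{H^{\mathrm{2D}}_{\eps}}
\newcommand{\Hone}{H^{\mathrm{1D}}}
\newcommand{\Etwo}{\mathcal{E}^{\mathrm{2D}}_{\eps}}
\newcommand{\Eone}{\mathcal{E}^{\mathrm{1D}}}
\newcommand{\Ctwo}{\mathcal{C}^{\mathrm{2D}}}
\newcommand{\Cone}{\mathcal{C}^{\mathrm{1D}}}
\newcommand{\ltwo}{\lambda^{\mathrm{2D}}}
\newcommand{\lone}{\lambda^{\mathrm{1D}}}
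\newcommand{\Psitwo}{\Psi^{\mathrm{2D}}}
\newcommand{\psione}{\psi^{\mathrm{1D}}}
\newcommand{\Dq}{\mathcal{D}_q}
\newcommand{\SD}{\Sigma_{\mathrm{D}}}
\newcommand{\SE}{\Sigma_{\mathrm{ex}}}

\title[Dimensional reduction for 2D anyons: a short proof]{A short proof of the dimensional reduction\\ for 2D anyons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rougerie and Yang proved that 2D anyons with statistics parameter $\alpha\in(0,2)$, squeezed onto a line by a harmonic trap, have the eigenvalues and eigenfunctions of the Tonks--Girardeau gas in the limit. We give a short proof of their full result, with no Hardy or diamagnetic inequality. Once the particles are ordered along the line, the statistics amounts to a boundary condition: swapping the transverse coordinates of two particles with the same abscissa multiplies the wave-function by $e^{\pm\im\pi\alpha}$. This condition does not involve the width of the trap, so it passes to the limit. The transverse ground state is invariant under the swap, and therefore the limit vanishes on the boundary.
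\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

In the plane, exchanging two identical quantum particles may produce any phase $e^{\im\pi\alpha}$~\cite{LeiMyr-77}. What is left of this phase when the particles are confined to a narrow channel? Reductions of anyons to one dimension have been discussed by physicists since the 1990s~\cite{HanLeiMyr-92,Sen-94}. In particular, Sen~\cite{Sen-94} argued that all anyons other than bosons behave as free fermions when the width of the channel goes to zero.

Rougerie and Yang~\cite{RouYan-23,RouYan-24} turned this into a theorem, and theirs is to our knowledge the only complete proof so far. Its hard part is to show that the limiting wave-functions vanish when two particles meet. They obtain this from the repulsion between anyons, as measured by Hardy inequalities. Our purpose is to show that the vanishing follows directly from the exchange rule. The whole proof then needs only Rellich's theorem, the trace theorem and the variational characterization of eigenvalues.

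\subsection{The model}

Fix $N\ge2$ and $\alpha\in(0,2)$. Particle $j$ has position $\bx_j=(x_j,y_j)\in\R^2$, and we write a configuration as $(x,y)$ with $x=(x_1,\dots,x_N)$ and $y=(y_1,\dots,y_N)$. In the magnetic gauge picture, the Hamiltonian acts on the space $L^2_{\mathrm{sym}}(\R^{2N})$ of functions symmetric in $\bx_1,\dots,\bx_N$, and reads
\[
\Htwo:=\sum_{j=1}^N\Big(D_j^2+x_j^2+\frac{y_j^2}{\eps^2}\Big),\qquad
D_j:=-\im\nabla_{\bx_j}+\alpha\mathbf{A}_j,\qquad
\mathbf{A}_j:=\sum_{l\ne j}\frac{(\bx_j-\bx_l)^\perp}{|\bx_j-\bx_l|^2},
\]
where $(u,v)^\perp=(-v,u)$ and $0<\eps\le1$. The limit model is the Tonks--Girardeau gas~\cite{Girardeau-60},
\[
\Hone:=\sum_{j=1}^N\big(-\partial_{x_j}^2+x_j^2\big)\quad\text{on }L^2_{\mathrm{sym}}(\R^N),
\]
with a Dirichlet condition at particle encounters.

As in~\cite{RouYan-24}, both operators are Friedrichs extensions. Let $\mathbb{D}^{\mathrm{2D}}\subset\R^{2N}$ and $\mathbb{D}^{\mathrm{1D}}\subset\R^N$ be the sets where $\bx_j=\bx_l$, respectively $x_j=x_l$, for some $j\ne l$. One starts from the forms
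\begin{align*}
\Etwo(\Psi)&:=\int_{\R^{2N}}\Big(\sum_{j=1}^N|D_j\Psi|^2+\big(|x|^2+\eps^{-2}|y|^2\big)|\Psi|^2\Big),\\
\Eone(\psi)&:=\int_{\R^N}\big(|\nabla\psi|^2+|x|^2|\psi|^2\big)
\end{align*}
on the cores
\[
\Ctwo:=C_c^\infty(\R^{2N}\setminus\mathbb{D}^{\mathrm{2D}})\cap L^2_{\mathrm{sym}}(\R^{2N}),\qquad
\Cone:=C_c^\infty(\R^{N}\setminus\mathbb{D}^{\mathrm{1D}})\cap L^2_{\mathrm{sym}}(\R^{N}).
\]
Their closures, denoted by the same letters, have domains $\Dq(\Htwo)$ and $\Dq(\Hone)$ and define the two operators.

The transverse oscillator $-\Delta_y+\eps^{-2}|y|^2$ has lowest eigenvalue $Ne_\eps$ and normalized ground state $U_\eps$, where
\[
e_\eps:=\frac1\eps,\qquad U_\eps(y):=(\pi\eps)^{-N/4}e^{-|y|^2/(2\eps)}.
\]
We shall also need the phase
\begin{equation}\label{eq:S}
S(x,y):=\sum_{1\le j<l\le N}\arctan\frac{y_j-y_l}{x_j-x_l},\qquad x\notin\mathbb{D}^{\mathrm{1D}}.
\end{equation}
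Each term is symmetric in its two particles, so $S$ is symmetric. Where it is defined, $S$ is smooth and $\nabla_{\bx_j}S=\mathbf{A}_j$.

\subsection{Main results and discussion}

Both operators have compact resolvent (see Section~\ref{sec:spectral}). Let $\ltwo_k$ and $\lone_k$, $k\ge1$, be their eigenvalues in non-decreasing order, repeated according to multiplicity. We prove the following statements, which are Theorems~1.1 and~1.2 of~\cite{RouYan-24}.

\begin{theorem}[\textbf{Convergence of energies}]\label{thm:energies}\mbox{}\\
For every $k\ge1$,
\[
\ltwo_k=Ne_\eps+\lone_k+o(1)\quad\text{as }\eps\to0.
\]
\end{theorem}

\begin{theorem}[\textbf{Convergence of eigenfunctions}]\label{thm:states}\mbox{}\\
For each $\eps$, choose an orthonormal basis $(\Psitwo_k)_k$ with $\Htwo\Psitwo_k=\ltwo_k\Psitwo_k$, and set
\[
\varphi_k^\eps(x):=\int_{\R^N}\Psitwo_k(x,y)\,e^{\im\alpha S(x,y)}\,U_\eps(y)\dd y.
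\]
Given any sequence $\eps\to0$, there are a subsequence and an orthonormal basis $(\psione_k)_k$ of $L^2_{\mathrm{sym}}(\R^N)$, with $\Hone\psione_k=\lone_k\psione_k$, such that along the subsequence and for every $k$,
\begin{align}
\Psitwo_k-\psione_kU_\eps&\to0&&\text{strongly in }L^2(\R^{2N}),\label{eq:L2}\\
\varphi_k^\eps&\to\psione_k&&\text{strongly in }H^1(\R^N\setminus\mathbb{D}^{\mathrm{1D}}).\label{eq:H1}
\end{align}
\end{theorem}

The idea is best seen for $N=2$. In the region $x_1<x_2$, multiplication by $e^{\im\alpha S}$ removes the vector potential. On the boundary $x_1=x_2$ we have $S=\pm\pi/2$, so the new wave-function $F$ satisfies
\[
F(x,y_1,y_2)=e^{\im\pi\alpha}F(x,y_2,y_1)\qquad\text{if }x_1=x_2\text{ and }y_1<y_2.
\]
This relation is unchanged when $y$ is rescaled by $\sqrt\eps$, and it is preserved by weak limits in $H^1$. A limit of states with bounded excitation energy has the form $\psi(x)U_1(y)$. For such a function the relation says that $\psi=e^{\im\pi\alpha}\psi$ when $x_1=x_2$. Hence $\psi=0$ there.

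Several ingredients are taken from earlier work. The phase $S$, the rescaling, the trial states, and the scheme of an upper bound followed by compactness and an induction on $k$ all come from~\cite{RouYan-23,RouYan-24}. The jump of $S$ is computed in~\cite{RouYan-23}, where it explains why the trial states must vanish on the diagonals. Describing statistics by identifications on the configuration space goes back to Leinaas and Myrheim~\cite{LeiMyr-77}. Our boundary condition is a rigorous form of Sen's gauge~\cite{Sen-94}, in which the vector potential is a sum of terms proportional to $\delta(x_j-x_l)\operatorname{sgn}(y_j-y_l)$. For one-body Aharonov--Bohm operators, trading the flux for a jump condition across a cut is an established technique, see e.g.~\cite{FelNorOgnSic-23,FelNorSic-24}.

What we add is to keep the jump condition in the lower bound and pass to the limit in it. In~\cite[Sections~2 and~4]{RouYan-24}, Hardy inequalities building on~\cite{HofLapTid-08,LunSol-13} give the discreteness of the spectrum and bound the mass near a diagonal. The latter bound is transferred to the diagonal by the diamagnetic inequality and $W^{1,p}$ estimates, and further lemmas provide regularity across diagonals and strong compactness. None of these steps is needed below, and we use no result of~\cite{RouYan-23,RouYan-24}. We do not recover the many-anyon Hardy inequality of~\cite{RouYan-24}, which is of independent interest.

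Section~\ref{sec:prelim} derives the boundary condition. Theorem~\ref{thm:energies} is proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, and Theorem~\ref{thm:states} in Section~\ref{sec:states}.

\section{Preliminaries}\label{sec:prelim}

We rewrite both models on the ordered sectors
\[
W:=\{x\in\R^N:\ x_1<\dots<x_N\},\qquad\Omega:=W\times\R^N.
\]
Integrals over $W$ and $\Omega$ are taken with respect to $N!$ times the Lebesgue measure. Restriction then identifies $L^2_{\mathrm{sym}}(\R^N)$ with $L^2(W)$, and $L^2_{\mathrm{sym}}(\R^{2N})$ with $L^2(\Omega)$, isometrically. Norms without a subscript are $L^2$ norms.

\subsection{Function spaces}\label{sec:spaces}

Let $G$ be $W$ or $\Omega$. It is an open convex cone and, in suitable coordinates, the region above the graph of a Lipschitz function. We use the following textbook facts, see e.g.~\cite{Leoni-17}.
\begin{itemize}
\item \emph{Trace theorem.} Functions smooth up to the boundary are dense in $H^1(G)$. There is a bounded linear map $f\mapsto f|_{\partial G}$ from $H^1(G)$ to $L^2(\partial G)$ which is the usual restriction when $f$ is continuous on $\overline G$. Its kernel is the closure of $C_c^\infty(G)$.
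\item \emph{Rellich's theorem.} For each ball $B_R$ centered at $0$, restriction is a compact map from $H^1(G)$ to $L^2(G\cap B_R)$.
\end{itemize}
Let $\Sigma(G)$ be the Hilbert space of those $f\in H^1(G)$ for which
\[
\norm{f}_\Sigma^2:=\int_G\big(|\nabla f(z)|^2+(1+|z|^2)|f(z)|^2\big)<\infty,
\]
and let $\SD(G)$ be the closed subspace where $f|_{\partial G}=0$. By the trace theorem and a smooth cut-off at infinity, $C_c^\infty(G)$ is dense in $\SD(G)$. By Rellich's theorem and the bound $\int_{G\setminus B_R}|f|^2\le R^{-2}\norm{f}_\Sigma^2$, the embedding $\Sigma(G)\subset L^2(G)$ is compact.

On $\Sigma(\Omega)$ we consider the longitudinal and transverse energies
\begin{align*}
a(F)&:=\int_\Omega\big(|\nabla_xF|^2+|x|^2|F|^2\big),\\
b(F)&:=\int_\Omega|\nabla_yF+yF|^2=\int_\Omega\big(|\nabla_yF|^2+|y|^2|F|^2-N|F|^2\big).
\end{align*}
The last equality is an integration by parts in $y\in\R^N$. Thus
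\begin{equation}\label{eq:norm}
\norm{F}_\Sigma^2=a(F)+b(F)+(N+1)\norm{F}^2.
\end{equation}
The forms $a$ and $b$ are non-negative and continuous on $\Sigma(\Omega)$, hence weakly lower semicontinuous. Finally, the map
\[
(PF)(x):=\int_{\R^N}F(x,y)U_1(y)\dd y
\]
commutes with $\nabla_x$ and with multiplication by $x$. By the Cauchy--Schwarz inequality it is therefore bounded from $\Sigma(\Omega)$ to $\Sigma(W)$.

\subsection{Domain of the Hamiltonians}

\subsubsection{2D model}

Up to a set of zero surface measure, $\partial W$ is the union of the faces
\[
\Gamma_j:=\{x\in\R^N:\ x_1<\dots<x_j=x_{j+1}<\dots<x_N\},\qquad1\le j\le N-1.
\]
Let $\tau_jy$ be the vector $y$ with $y_j$ and $y_{j+1}$ swapped. We denote by $\SE(\Omega)$ the set of $F\in\Sigma(\Omega)$ whose trace satisfies, for every $j$, the \emph{exchange condition}
\begin{equation}\label{eq:exchange}
F(x,y)=e^{\im\pi\alpha}F(x,\tau_jy)\qquad\text{for a.e. }(x,y)\in\Gamma_j\times\R^N\text{ with }y_j<y_{j+1}.
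\end{equation}
Since the trace is continuous, $\SE(\Omega)$ is a closed subspace of $\Sigma(\Omega)$, and so it is weakly closed. It does not depend on $\eps$.

The change of gauge and the rescaling are combined in the unitary map
\[
T_\eps:L^2_{\mathrm{sym}}(\R^{2N})\to L^2(\Omega),\qquad
(T_\eps\Psi)(x,y):=\eps^{N/4}\,\big(e^{\im\alpha S}\Psi\big)(x,\sqrt\eps\,y).
\]

\begin{prop}[\textbf{Statistics as a boundary condition}]\label{prop:gauge}\mbox{}\\
We have
\begin{equation}\label{eq:domains}
\SD(\Omega)\subset T_\eps\,\Dq(\Htwo)\subset\SE(\Omega).
\end{equation}
Moreover, if $\Psi\in\Dq(\Htwo)$ and $F=T_\eps\Psi$, then
\begin{equation}\label{eq:energy}
\Etwo(\Psi)=Ne_\eps\norm{F}^2+a(F)+\frac1\eps\,b(F).
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $\Psi\in\Ctwo$. On $\Omega$ we have $\nabla_{\bx_j}S=\mathbf{A}_j$, so
\begin{equation}\label{eq:gauge}
-\im\nabla_{\bx_j}\big(e^{\im\alpha S}\Psi\big)=e^{\im\alpha S}D_j\Psi.
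\end{equation}
The integrand of $\Etwo(\Psi)$ is symmetric. Restricting it to $\Omega$ and rescaling $y$ gives
\[
\Etwo(\Psi)=a(F)+\frac1\eps\int_\Omega\big(|\nabla_yF|^2+|y|^2|F|^2\big),
\]
which is~\eqref{eq:energy}.

By~\eqref{eq:gauge}, $F$ has bounded gradient on the convex set $\Omega$, so it extends continuously to $\overline\Omega$. To find its values on $\Gamma_j\times\R^N$, write
\[
S=\arctan\frac{y_{j+1}-y_j}{x_{j+1}-x_j}+S_j.
\]
The sum $S_j$ of the other terms of~\eqref{eq:S} is continuous near $\Gamma_j\times\R^N$, and is invariant under the exchange of particles $j$ and $j+1$. When $y_j\neq y_{j+1}$ and $x_{j+1}-x_j\downarrow0$, the first term tends to $\frac\pi2\operatorname{sgn}(y_{j+1}-y_j)$. Hence, for $x\in\Gamma_j$ and $y_j\ne y_{j+1}$,
\[
F(x,y)=e^{\im\frac{\pi\alpha}{2}\operatorname{sgn}(y_{j+1}-y_j)}\cdot\eps^{N/4}\big(e^{\im\alpha S_j}\Psi\big)(x,\sqrt\eps\,y).
\]
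As $x_j=x_{j+1}$, replacing $y$ by $\tau_jy$ exchanges particles $j$ and $j+1$. This leaves the second factor unchanged and reverses the sign in the first, which proves~\eqref{eq:exchange}.

We have shown that $T_\eps\Ctwo\subset\SE(\Omega)$. Also $C_c^\infty(\Omega)\subset T_\eps\Ctwo$, because $S$ is smooth on $\Omega$. For fixed $\eps$, \eqref{eq:norm} and~\eqref{eq:energy} show that the form norm of $\Psi\in\Ctwo$ is equivalent to $\norm{T_\eps\Psi}_\Sigma$. Thus $T_\eps\Dq(\Htwo)$ is the closure of $T_\eps\Ctwo$ in $\Sigma(\Omega)$. Taking closures in the two inclusions gives~\eqref{eq:domains}, and~\eqref{eq:energy} extends by continuity.
\end{proof}

\subsubsection{1D model}

Restriction to $W$ maps $\Cone$ onto $C_c^\infty(W)$, and $\Eone(\psi)+\norm{\psi}^2=\norm{\psi}_\Sigma^2$. Therefore
\[
\Dq(\Hone)=\SD(W).
\]
For $\psi\in\Sigma(W)$, the function $\psi U_1=\psi(x)U_1(y)$ belongs to $\Sigma(\Omega)$. Its trace is $\psi|_{\partial W}\,U_1$, by density of smooth functions. In particular, for $\psi\in\Dq(\Hone)$,
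\begin{equation}\label{eq:product}
\psi U_1\in\SD(\Omega),\qquad\norm{\psi U_1}=\norm{\psi},\qquad a(\psi U_1)=\Eone(\psi),\qquad b(\psi U_1)=0.
\end{equation}
The following converse is the source of the hard-core condition. It is the only place where we use that $\alpha\in(0,2)$.

\begin{lemma}[\textbf{Exchange implies exclusion}]\label{lem:exclusion}\mbox{}\\
If $F\in\SE(\Omega)$ and $b(F)=0$, then $F=\psi U_1$ for some $\psi\in\Dq(\Hone)$.
\end{lemma}

\begin{proof}
We have $\nabla_y(F/U_1)=(\nabla_yF+yF)/U_1=0$. Hence $F=\psi(x)U_1(y)$, and $\psi=PF$ belongs to $\Sigma(W)$. Since $U_1(\tau_jy)=U_1(y)>0$, condition~\eqref{eq:exchange} becomes
\[
(1-e^{\im\pi\alpha})\,\psi|_{\partial W}=0\qquad\text{a.e. on each }\Gamma_j.
\]
As $e^{\im\pi\alpha}\ne1$, the trace of $\psi$ vanishes.
\end{proof}

\subsection{Eigenvalues and eigenfunctions}\label{sec:spectral}

By the above, the two form domains embed continuously into $\Sigma(\Omega)$ (through $T_\eps$) and $\Sigma(W)$, hence compactly into $L^2$. So $\Htwo$ and $\Hone$ have compact resolvent.

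We recall two standard principles for a non-negative operator $H$ with compact resolvent, closed form $\mathcal{E}$ and eigenvalues $\lambda_1\le\lambda_2\le\cdots$. Both follow by expanding in an eigenbasis, see also~\cite[Chapter~XIII]{ReeSim4}.
\begin{itemize}
\item[(V1)] If $V$ is a $k$-dimensional subspace of the form domain, then $\lambda_k$ is at most the maximum of $\mathcal{E}$ over the normalized elements of $V$.
\item[(V2)] Let $f_1,\dots,f_k$ be orthonormal elements of the form domain, with $Hf_j=\lambda_jf_j$ for $j<k$. Then $\mathcal{E}(f_k)\ge\lambda_k$, and equality implies $Hf_k=\lambda_kf_k$.
\end{itemize}

\section{Energy upper bounds}\label{sec:upper}

We use the trial states of Rougerie and Yang, $\psi U_\eps e^{-\im\alpha S}=T_\eps^{-1}(\psi U_1)$.

\begin{prop}[\textbf{Upper bound}]\label{prop:upper}\mbox{}\\
For all $k$ and $\eps$, we have $\ltwo_k\le Ne_\eps+\lone_k$.
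\end{prop}

\begin{proof}
By~\eqref{eq:product} and Proposition~\ref{prop:gauge}, the $L^2$-isometry $\psi\mapsto\Psi=T_\eps^{-1}(\psi U_1)$ maps $\Dq(\Hone)$ into $\Dq(\Htwo)$, and
\[
\Etwo(\Psi)=Ne_\eps\norm{\psi}^2+\Eone(\psi).
\]
Apply (V1) to the image of the span of the first $k$ eigenfunctions of $\Hone$.
\end{proof}

\section{Energy lower bounds}\label{sec:lower}

Let $(\Psitwo_k)_k$ be as in Theorem~\ref{thm:states}, and put $F_k^\eps:=T_\eps\Psitwo_k$. The matching lower bound comes together with the convergence of these functions.

\begin{prop}[\textbf{Passing to the limit}]\label{prop:limit}\mbox{}\\
Given any sequence $\eps\to0$, there are a subsequence and an orthonormal basis $(\psione_k)_k$ of $L^2_{\mathrm{sym}}(\R^N)$, with $\Hone\psione_k=\lone_k\psione_k$, such that along the subsequence and for every $k$,
\[
\ltwo_k-Ne_\eps\to\lone_k\qquad\text{and}\qquad F_k^\eps\to\psione_kU_1\quad\text{strongly in }\Sigma(\Omega).
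\]
\end{prop}

\begin{proof}
By Propositions~\ref{prop:gauge} and~\ref{prop:upper}, we have $F_k^\eps\in\SE(\Omega)$ and
\begin{equation}\label{eq:apriori}
a(F_k^\eps)+\frac1\eps\,b(F_k^\eps)=\ltwo_k-Ne_\eps\le\lone_k.
\end{equation}
Since $\eps\le1$, it follows from~\eqref{eq:norm} that
\begin{equation}\label{eq:bounded}
\norm{F_k^\eps}_\Sigma^2\le\lone_k+N+1.
\end{equation}
A diagonal extraction gives a subsequence along which, for every $k$, $F_k^\eps$ converges to some $F_k$ weakly in $\Sigma(\Omega)$, hence strongly in $L^2(\Omega)$. The $F_k$ are thus orthonormal in $L^2(\Omega)$. They lie in $\SE(\Omega)$, which is weakly closed. Moreover $b(F_k)\le\liminf b(F_k^\eps)=0$ by~\eqref{eq:apriori}. Lemma~\ref{lem:exclusion} now gives
\[
F_k=\psione_kU_1,
\]
where $(\psione_k)_k$ is an $L^2$-orthonormal family in $\Dq(\Hone)$.

By the lower semicontinuity of $a$ and~\eqref{eq:apriori},
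\begin{equation}\label{eq:chain}
\Eone(\psione_k)=a(F_k)\le\liminf\big(\ltwo_k-Ne_\eps\big)\le\limsup\big(\ltwo_k-Ne_\eps\big)\le\lone_k.
\end{equation}
Applying (V2) for $k=1,2,\dots$ in turn, we find that $\Eone(\psione_k)=\lone_k$ and $\Hone\psione_k=\lone_k\psione_k$ for all $k$. So equality holds throughout~\eqref{eq:chain}. The family $(\psione_k)_k$ is a basis, because each eigenspace of $\Hone$ contains as many of its members as its dimension.

Finally, \eqref{eq:norm} and~\eqref{eq:bounded} give
\[
\norm{F_k}_\Sigma^2=\lone_k+N+1\ge\norm{F_k^\eps}_\Sigma^2,
\]
so the weak convergence in the Hilbert space $\Sigma(\Omega)$ is strong.
\end{proof}

Every sequence $\eps\to0$ thus has a subsequence along which $\ltwo_k-Ne_\eps\to\lone_k$. This proves Theorem~\ref{thm:energies}.

\section{Relation between eigenfunctions}\label{sec:states}

It remains to return to the original variables.

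\begin{proof}[Proof of Theorem~\ref{thm:states}]
Take the subsequence and the basis of Proposition~\ref{prop:limit}. Since $\eps^{N/4}U_\eps(\sqrt\eps\,y)=U_1(y)$, a change of variables shows that $\varphi_k^\eps=PF_k^\eps$ on $W$. As $P$ is bounded,
\[
\varphi_k^\eps\to P(\psione_kU_1)=\psione_k\quad\text{strongly in }\Sigma(W).
\]
Both $\varphi_k^\eps$ and $\psione_k$ are symmetric, and $\R^N\setminus\mathbb{D}^{\mathrm{1D}}$ is the disjoint union of the $N!$ permuted copies of $W$. This gives~\eqref{eq:H1}.

Next, $T_\eps$ is unitary and maps $\psione_kU_\eps$ to $e^{\im\alpha S(x,\sqrt\eps y)}\psione_kU_1$. Therefore
\[
\norm{\Psitwo_k-\psione_kU_\eps}\le\norm{F_k^\eps-\psione_kU_1}+\big\lVert\big(1-e^{\im\alpha S(x,\sqrt\eps y)}\big)\psione_kU_1\big\rVert.
\]
The first term tends to $0$ by Proposition~\ref{prop:limit}. So does the second, by dominated convergence, since $S(x,\sqrt\eps\,y)\to0$ at every point of $\Omega$. This gives~\eqref{eq:L2}.
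\end{proof}

\begin{remark}[Monotonicity]
The same change of variables shows that $\ltwo_k-Ne_\eps$ is non-decreasing as $\eps$ decreases. Indeed, with $t=\sqrt{\delta/\eps}$,
\[
(T_\eps^{-1}T_\delta\Psi)(x,y)=t^{N/2}e^{\im\alpha(S(x,ty)-S(x,y))}\Psi(x,ty).
\]
The phase extends smoothly to $\R^{2N}\setminus\mathbb{D}^{\mathrm{2D}}$, because
\[
\arctan\frac{tv}{u}-\arctan\frac vu=\arctan\frac{(t-1)uv}{u^2+tv^2}.
\]
Hence $T_\eps\Ctwo$ and its closure do not depend on $\eps$, and the claim follows from~\eqref{eq:energy} and (V1). The dimensional reduction is thus the limit of the increasing family of forms $a+\eps^{-1}b$ on a fixed domain. Section~\ref{sec:lower} is the usual compactness argument for such a family; see~\cite{Simon-78} for the general theory.
\end{remark}

\end{document}
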